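\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem*{rmk}{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\G}{\mathbf G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}
\title{Rank two vector bundles on cones in positive characteristic,
and a degeneration on complex $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Indecomposable bundles of small rank on projective spaces are scarce.
Hartshorne \cite{Ha} conjectured that all rank two bundles split once the
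dimension is large, and no non-split one is known on $\PP^n$ for $n\geq 6$.
In lower dimensions there are the Horrocks--Mumford bundle on $\PP^4$
\cite{HM} and Tango's bundle on $\PP^5$ in characteristic two \cite{Ta}.
In positive characteristic there are also the bundles of Mohan Kumar
\cite{MK2} and of Mohan Kumar, Peterson and Rao \cite{KPR1}. The
introduction to \cite{RR} gives a recent survey.

Mohan Kumar's bundles grew out of a question of Koll\'ar and Peskine: is a
limit of split rank two bundles on $\PP^3$ again split? He showed in
\cite{MK1} that in characteristic $p$ it need not be; see also \cite{KPR2}.
Giving the parameter of the family a positive degree turns it into a new
homogeneous coordinate, and this leads to the bundles on $\PP^4$ in
\cite{MK2}. Over $\C$, Shrawan Kumar \cite{SK} related the question to
morphisms into the affine Grassmannian. The universal family there gives
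one-parameter degenerations on Schubert varieties of every dimension.

We show that in characteristic $p$ one can adjoin \emph{two} coordinates,
in every dimension. The result does not become weaker as the dimension
grows, in contrast with what is expected on projective space.

\begin{theorem}\label{main}
Let $k$ be algebraically closed of characteristic $p>0$ and let $n\geq 2$.
There is an integral projective variety $V$, which is a disjoint union of
locally closed cells $\A^0,\A^1,\ldots,\A^n$, and a very ample line bundle
$L$ on $V$, with the following properties.
\begin{enumerate}
\item[(a)] $V$ parametrises a flat family of distinct complete intersection
subschemes of $\A^2$, of length $p^n$ and supported at the origin.
\item[(b)] There is a rank two bundle on $V\times\A^2$ whose restriction to
$V\times\{u\}$ is $\cO\oplus L^{1-p}$ for every $u\neq 0$, and is
indecomposable for $u=0$.
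\item[(c)] If $R=\bigoplus_{m\geq0} H^0(V,L^m)$, the punctured spectrum of
$R[x,y]$ at the vertex carries a rank two bundle which is not free.
\item[(d)] For each integer $\gamma\geq 0$ there is an integral projective
cone of dimension $n+2$, with a line as vertex, carrying an indecomposable
rank two bundle with
\[
c_1=(2-(p-1)\gamma)\,h,\qquad c_2=p^n h^2 ,
\]
where $h$ is the hyperplane class.
\end{enumerate}
\end{theorem}

The idea is that a flat limit of finite group schemes is a group scheme, and
hence a local complete intersection. So the infinitesimal subgroups of the
plane $\G_a^2$ form complete families to which Serre's construction applies.
Complete curves of complete intersections were studied earlier by Benoist
\cite{Be}.

The second result concerns the complex numbers. As a generalisation of the
Koll\'ar--Peskine problem, \cite[Section 3]{SK} conjectures that for every
$r\geq2$ all morphisms from $\PP^{r+1}$ to the affine Grassmannian of
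$\SL_r$ are constant. This is false for $r=3$.

\begin{theorem}\label{zero}
Over $\C$ there is a rank three bundle on $\PP^4\times\A^1$ which is trivial
on $\PP^4\times(\A^1-\{0\})$, and whose restriction to $\PP^4\times\{0\}$ is
not a direct sum of line bundles. Consequently there is a non-constant
morphism from $\PP^4$ to the affine Grassmannian of $\SL_3$.
\end{theorem}

These results fall short of the central problems. The varieties in
Theorem~\ref{main} are allowed to be singular, so the theorem gives no
counterexample to Hartshorne's conjecture. Theorem~\ref{zero} is in rank
three, and leaves the rank two question of Koll\'ar and Peskine open.

\section{General remarks}

In this section $k$ is any algebraically closed field. Let $V$ be an integral
projective variety of positive dimension and $L$ an ample line bundle. Put
\[
R=\bigoplus_{m\geq0}H^0(V,L^m),\qquad S=R[x,y],\qquad Y=\Spec R .
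\]
Let $Y^\circ\subset Y$ and $U\subset Y\times\A^2=\Spec S$ be the complements
of the vertices. Then $Y^\circ\to V$ is a $\G_m$-bundle, on which $L$ has a
tautological generator $\lambda$.

Suppose that $\G_m$ acts on the pair $(V,L)$, and let it act on $x,y$ with
weight one. Then $S$ is bigraded. A section of $L^m$ of weight $w$ has
bidegree $(m,w)$, the variables $x,y$ have bidegree $(0,1)$, and $\lambda$ has
bidegree $(-1,0)$.

We use two standard facts about a finite flat morphism $Z\to V$ whose fibres
are local complete intersections. First, a closed immersion of $Z$ in a smooth
$V$-scheme $B$ is regular, and remains so after base change on $V$. Second,
if $N$ is its normal bundle, there is a canonical isomorphism
$\omega_{Z/V}\cong\omega_{B/V}\otimes\det N$.

\begin{lemma}\label{serre}
Let $Z\subset V\times\A^2$ be a $\G_m$-stable closed subscheme with support
$V\times\{0\}$. Assume that $Z$ is flat over $V$ with local complete
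intersection fibres, and that $\omega_{Z/V}\cong L^{-e}\otimes\cO_Z$
equivariantly. Let $\cI$ be the ideal of $Z^\circ=Z\times_VY^\circ$ in $U$,
and let $J=H^0(U,\cI)$. Then there is an exact sequence of bigraded
$S$-modules
\begin{equation}\label{ext}
0\to S\to \mathsf E\to J(-e,2)\to 0
\end{equation}
such that $\mathsf E$ defines a rank two vector bundle $E$ on $U$. The
resulting section of $E$ has zero scheme $Z^\circ$.
\end{lemma}

\begin{proof}
The support $Y^\circ\times\{0\}$ of $Z^\circ$ is closed in $U$, and $Z^\circ$
is regularly embedded of codimension two. Therefore
${\cal H}om(\cI,\cO)=\cO$ and ${\cal E}xt^1(\cI,\cO)=\det N$.

Since $H^0(Y^\circ,\cO)=R$, the depth of $R$ at the vertex is at least two.
So $S$ has depth at least four there, which gives $H^0(U,\cO)=S$ and
$H^1(U,\cO)=H^2(U,\cO)=0$. It follows that
\[
\Ext^1_S(J,S)=\Ext^1_U(\cI,\cO)=H^0(Z^\circ,\det N).
\]
By hypothesis, $\lambda^e\,dx\wedge dy$ generates $(\det N)^{-1}$, and it has
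bidegree $(-e,2)$. The dual generator is the class of a bigraded extension
(\ref{ext}). As this class generates ${\cal E}xt^1(\cI,\cO)$ everywhere, the
extension is isomorphic near each point of $Z^\circ$ to the Koszul resolution
of $\cI$. Away from $Z^\circ$ it is an extension of line bundles.
\end{proof}

The next lemma will detect indecomposability on a cone.

\begin{lemma}\label{cone}
Let $X$ be the cone, with vertex a line $\ell$, over an integral projective
variety $V'$ of dimension $n$. If a rank two bundle $F$ on $X$ is a direct
sum of line bundles and $F|_\ell\cong\cO(a)\oplus\cO(b)$, then
$c_2(F)\,h^n=ab\deg V'$.
\end{lemma}

\begin{proof}
There is a birational morphism to $X$ from the projective bundle
$\widetilde X=\PP(\cO\oplus\cO\oplus\cO(1))$ over $V'$, and the preimage of
$\ell$ is $V'\times\ell$. The pull-back to $\widetilde X$ of a line bundle on
$X$ has the form $\cO(ah)\otimes A$, where $A$ comes from $V'$. Restriction to
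$V'\times\{\mathrm{pt}\}$ shows that $A$ is trivial. Restriction to
$\{\mathrm{pt}\}\times\ell$ shows that $a$ is the degree on $\ell$. Apply
this to the two summands of $F$.
\end{proof}

\section{The Construction}

Let $k$ have characteristic $p>0$, and fix $n\geq2$. We give the construction
as a series of claims, which are proved in the next section.

Let $P\subset k[x,y]$ be the space of additive polynomials and let
$\tau(f)=f^p$. The monomials $\tau^ix,\tau^iy$, for $i\geq0$, form a basis of
$P$. Thus $\bar P=P/\tau^nP$ has dimension $2n$.

Let $V$ be the set of $n$-dimensional subspaces $\Lambda\subset\bar P$ with
$\tau\Lambda\subset\Lambda$. It is closed in the Grassmannian, and we give it
the reduced structure. Let $M$ be the rank $n$ bundle on $V$ with fibres
$\bar P/\Lambda$, and let $L=\det M$ be the Pl\"ucker line bundle. The map
$\tau$ induces a $p$-linear endomorphism of $M$. Scaling $x$ and $y$ commutes
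with $\tau$, so $\G_m$ acts on $V$, $M$ and $L$.

\begin{claim}\label{cells}
$V$ is irreducible, and is a disjoint union of locally closed subvarieties
isomorphic to $\A^0,\A^1,\ldots,\A^n$.
\end{claim}

Define
\[
\cA=\Sym M\big/\big(m^p-\tau(m): m\in M\big),\qquad Z=\Spec_V\cA ,
\]
where $m^p\in\Sym^pM$ and $\tau(m)\in M$. The classes of $x,y$ in $M$ give an
equivariant morphism $Z\to V\times\A^2$.

\begin{claim}\label{family}
This morphism is a closed immersion with support $V\times\{0\}$. The scheme
$Z$ is flat of degree $p^n$ over $V$. Its fibres are complete intersections,
and are distinct subschemes of $\A^2$. Moreover
$\omega_{Z/V}\cong L^{1-p}\otimes\cO_Z$ equivariantly.
\end{claim}

This gives part (a) of Theorem~\ref{main}. It also lets us apply
Lemma~\ref{serre} with $e=p-1$, and we obtain a rank two bundle $E$ on $U$.
By the first grading, the restriction of $E$ to $Y^\circ\times\A^2$ descends
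to $V\times\A^2$. Write $E_u$ for the resulting bundle on $V\times\{u\}$.

\begin{claim}\label{jump}
$E_u\cong\cO\oplus L^{1-p}$ for $u\neq0$, and $E_0$ is indecomposable.
\end{claim}

This is part (b), and part (c) follows from it. Indeed, if $E$ were free on the
punctured spectrum at the vertex, the graded module $\mathsf E=H^0(U,E)$ would
be free at the vertex. It would then have a homogeneous basis, and $E_0$ would
split.

\begin{claim}\label{pos}
A non-zero element of $R$ of bidegree $(m,w)$ with $m>0$ has $w>0$.
\end{claim}

\begin{rmk}
The passage from $(M,\tau)$ to $Z$ is the classical description of finite
group schemes with zero Verschiebung; see for instance \cite{dJ}. If $\tau$
were a linear operator, $V$ would be a Schubert variety in the affine
Grassmannian of $\mathrm{GL}_2$, and $(M,\tau)$ would be a bundle with a
nilpotent endomorphism and two generators, as in \cite{MK2}. Making the
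endomorphism $p$-linear is what produces the second coordinate.
\end{rmk}

\subsection{Computation of Chern classes}

We now prove part (d). Fix $\gamma\geq0$, and give an element of bidegree
$(m,w)$ the degree $\gamma m+w$. By Claim~\ref{pos}, the algebra $R$ has
homogeneous generators $r_0,\ldots,r_N$ of positive degrees $d_0,\ldots,d_N$.
They embed $Y$ in $\A^{N+1}$.

Take the preimage of $Y$ under the finite map $(s_i)\mapsto(s_i^{d_i})$. Let
$Y'$ be an irreducible component of it which dominates $Y$, with its reduced
structure. Then $Y'$ is the affine cone over an integral variety
$V'\subset\PP^N$ of dimension $n$. Let $X\subset\PP^{N+2}$ be the variety whose
affine cone is $Y'\times\A^2$. It is the cone over $V'$ with vertex the line
$\ell=\{s_0=\cdots=s_N=0\}$.

The map $(Y'\times\A^2)-\{0\}\to U$ respects the gradings. So $E$ pulls back and
descends to a rank two bundle $F$ on $X$. By (\ref{ext}),
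\[
\det F=\cO_X(c),\qquad c=2-(p-1)\gamma .
\]
The section of $F$ vanishes on a regularly embedded subscheme, whose support is
$V'=\{x=y=0\}$. Its multiplicity along $V'$ is $p^n$, because $Z\to V$ is flat
of that degree. Hence
\[
c_2(F)\cap[X]=p^n[V']=p^nh^2\cap[X].
\]

The section has no zero on $\ell$, so $F|_\ell=\cO(a)\oplus\cO(b)$ is an
extension of $\cO(c)$ by $\cO$. If $c\leq1$ the extension splits, and $ab=0$. If
$c=2$, then $ab\leq1$. In both cases $ab\neq p^n$, and $F$ is indecomposable by
Lemma~\ref{cone}. This proves (d).

Notice that $c^2-4p^n$ is negative for $\gamma=0$ and positive for large
$\gamma$. Thus both signs of the discriminant occur in every dimension.

\section{Proofs of the claims}

\begin{proof}[Proof of Claim~\ref{cells}]
Order the basis of $\bar P$ by $x<y<\tau x<\tau y<\cdots$. Call the smallest
monomial occurring in a vector its initial monomial. The initial monomials of a
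subspace $\Lambda\in V$ form a set of $n$ elements which is stable under $\tau$
(ignoring zero). So they are the $\tau^lx$ with $i\leq l<n$ and the $\tau^ly$
with $j\leq l<n$, for some $i,j\geq0$ with $i+j=n$. Fixing $(i,j)$ amounts to
intersecting $V$ with a Schubert cell.

Suppose $i\leq j$. Every monomial from $\tau^jy$ onwards is then initial, so
$\Lambda$ contains their span. The reduced echelon basis of $\Lambda$ contains a
vector
\[
f=\tau^ix+\sum_{i\leq l<j}a_l\,\tau^ly ,
\]
and $\Lambda$ is spanned by the $\tau^lf$, $l\geq0$, and the $\tau^ly$,
$l\geq j$. Conversely, for any choice of the $a_l$, this span is $\tau$-stable
and has the prescribed initial monomials. The $a_l$ are among the coordinates on
the Schubert cell, and the other coordinates are polynomials in them. So this
stratum is $\A^{j-i}$.

If $i>j$, the same argument with $\tau^jy+\sum_{j<l<i}b_l\tau^lx$ gives
$\A^{i-j-1}$. The first case yields the dimensions $n,n-2,\ldots$, and the second
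yields $n-1,n-3,\ldots$. Each dimension from $0$ to $n$ occurs once.

For irreducibility, let $B_m$ parametrise chains
$P=\Lambda_0\supset\Lambda_1\supset\cdots\supset\Lambda_m$ with
$\dim\Lambda_l/\Lambda_{l+1}=1$ and $\tau\Lambda_l\subset\Lambda_{l+1}$. These
subspaces contain $\tau^mP$, so the problem is finite dimensional. Since $\tau$
is injective, $k$ is perfect and $\dim P/\tau P=2$, the space
$\Lambda_m/\tau\Lambda_m$ always has dimension two. Thus $B_{m+1}$ is a
$\PP^1$-bundle over $B_m$, and $B_n$ is irreducible. The map $B_n\to V$ given by
$\Lambda_n/\tau^nP$ is surjective, because $\tau$ is nilpotent on
$\bar P/\Lambda$ for every $\Lambda\in V$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{family}]
The map $m\mapsto m^p-\tau(m)$ is additive and $p$-linear. So, in a local basis
$m_1,\ldots,m_n$ of $M$, the ideal defining $\cA$ is generated by the $n$
polynomials $m_i^p-\tau(m_i)$. Their terms of highest degree are the $m_i^p$.
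Hence they form a regular sequence on each fibre, and $\cA$ is locally free with
basis $\prod m_i^{e_i}$, $0\leq e_i<p$. This gives flatness, the degree, and the
complete intersection property.

The same generators identify the conormal bundle of $Z$ in $B=\Spec_V\Sym M$
with the Frobenius pull-back of $M$, whose determinant is $L^p$. Also
$\omega_{B/V}$ is the pull-back of $L$. Therefore
$\omega_{Z/V}\cong L^{1-p}\otimes\cO_Z$. These identifications are canonical,
and so equivariant.

Let $\bar x,\bar y\in M$ be the classes of $x,y$. In $\cA$ we have
$\tau^l\bar x=\bar x^{p^l}$ and $\tau^l\bar y=\bar y^{p^l}$. These elements
span $M$, so $\cO_V[x,y]\to\cA$ is onto. Taking $l=n$ gives
$\bar x^{p^n}=\bar y^{p^n}=0$, which determines the support.

Finally, the monomial basis shows that $M\to\cA$ is injective on each fibre. So
the additive polynomials which vanish on the fibre of $Z$ at $\Lambda$ are
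exactly those whose class lies in $\Lambda$. Thus the fibre determines $\Lambda$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{jump}]
For $u\neq0$, the whole cone $Y\times\{u\}$ lies in $U$ and misses $Z^\circ$. On
it, (\ref{ext}) becomes an extension of the graded module $R(1-p)$ by $R$, which
splits. So $E_u\cong\cO\oplus L^{1-p}$. Chern numbers are constant in a family,
and therefore
\begin{equation}\label{c2}
c_2(E_0)\cdot L^{n-2}=0 .
\end{equation}

Next consider the non-constant map $\PP^1\to V$ which sends $(a:b)$ to the span
of the $\tau^l(ax+by)$. Over it, the ideal $I$ of $Z$ is generated by $ax+by$,
$x^{p^n}$ and $y^{p^n}$. The dual of our bundle restricts on $Z$ to the conormal
bundle. Hence $E_0^*$ pulls back to $I/(x,y)I$.

The element $ax+by$ gives a map $\cO(-1)\to I/(x,y)I$, and taking linear parts
gives a left inverse to it. Since $\det E_0^*=L^{p-1}$ is ample, we get
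\begin{equation}\label{line}
E_0^*|_{\PP^1}\cong\cO(-1)\oplus\cO(d)\qquad\text{with } d>0 .
\end{equation}

Now suppose that $E_0=A\oplus B$ for line bundles $A,B$. The cells of
Claim~\ref{cells} are the successive differences of a filtration of $V$ by closed
subsets, induced from the Grassmannian. So the Chow group of curves on $V$ is
generated by the closure of the one-dimensional cell \cite[Example 1.9.1]{Fu}.
It follows that $A$ and $B$ are numerically equivalent to rational multiples
$\alpha L$ and $\beta L$. By (\ref{c2}), $\alpha\beta=0$. So one of the summands
has degree zero on every curve, contradicting (\ref{line}).
\end{proof}

\begin{proof}[Proof of Claim~\ref{pos}]
A Pl\"ucker coordinate is a wedge product of monomials $\tau^lx$, $\tau^ly$, so it
has positive weight. The ring $R$ is integral over the subring $R'$ which these
coordinates generate. Let $r\neq0$ have bidegree $(m,w)$ with $m>0$. It satisfies
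an equation
\[
r^s+a_1r^{s-1}+\cdots+a_s=0,
\]
with $a_j\in R'$ of bidegree $(jm,jw)$. As $R$ is a domain, some $a_j$ is
non-zero. Hence $jw>0$.
\end{proof}

\section{Characteristic zero case}

Over $\C$ the plane has no non-trivial finite subgroup schemes, so the
construction above gives nothing. We prove Theorem~\ref{zero} by a different
method. We start from Horrocks' rank three bundle on $\PP^5$ \cite{Ho}. Ancona
and Ottaviani \cite{AO} used its torus symmetry to construct weighted versions of
it. The observation here is that one weight can be taken to be zero, and the
others can then be chosen to make the general member of the family trivial.

\medskip\noindent
1. {\em The bundle of Horrocks.}

Let $W=\C^3$ have basis $e_1,e_2,e_3$, with dual basis $f_1,f_2,f_3$. Give
$W\oplus W^*$ its natural symplectic form. For $v=(x,y)\neq0$ put
$N_v=v^\perp/\C v$, and let $Q_v\subset\bigwedge^2N_v$ be the kernel of the
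symplectic form. Then $Q_v$ has dimension five, and the wedge product is a
non-degenerate symmetric form on it. Set
\begin{align*}
A&=y_1\,e_2\wedge e_3+y_2\,e_3\wedge e_1+y_3\,e_1\wedge e_2,\\
B&=x_1\,f_2\wedge f_3+x_2\,f_3\wedge f_1+x_3\,f_1\wedge f_2 .
\end{align*}
When they are non-zero, these bivectors represent the isotropic planes
$\ker y\subset W$ and $\ker x\subset W^*$, both contained in $v^\perp$. So they
give isotropic vectors of $Q_v$, and $A+B$ is orthogonal to $A-B$.

Neither $A+B$ nor $A-B$ vanishes in $Q_v$. Otherwise $(A\pm B)\wedge v=0$. The
components of this product in $\bigwedge^2W\otimes W^*$ and
$W\otimes\bigwedge^2W^*$ are $A\otimes y$ and $x\otimes B$, up to sign, and they
vanish together only for $v=0$. Therefore
\[
H_v=(A-B)^\perp/\C(A+B)
\]
defines an $\SL(W)$-equivariant rank three bundle $H$ on $\PP^5$.

If $x=0$, then $B=0$ and $N_v=\ker y\oplus(\ker y)^*$, and $A$ spans
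$\bigwedge^2\ker y$. The case $y=0$ is symmetric. Thus
\begin{equation}\label{fibres}
H_v=\mathfrak{sl}(\ker y)\ \text{ if } x=0,\qquad
H_v=\mathfrak{sl}(W/\C x)\ \text{ if } y=0 .
\end{equation}

\medskip\noindent
2. {\em The family.}

For $(s,t)\in\C^5\times\C$ put
\[
v(s,t)=(x;y)=(t,\,s_1^3,\,s_2^3\,;\ s_3^4,\,s_4,\,s_5).
\]
It vanishes only at the origin. Let
$g_\mu=\mathrm{diag}(\mu^{-2},\mu,\mu)\in\SL(W)$. Then
\[
v(\mu s,t)=\mu^2g_\mu\,v(s,t).
\]
So the pull-back of $H$ to $(\C^5\times\C)-\{0\}$ is equivariant for the scaling
of $s$. Over $s\neq0$ it descends to a rank three bundle $\cE$ on
$\PP^4\times\A^1$.

\medskip\noindent
3. {\em $\cE$ is trivial over $t\neq0$.}

Over $t\neq0$ the pull-back is also defined at $s=0$. It therefore corresponds to
a finitely generated graded projective module over $\C[t,t^{-1}][s]$. By
(\ref{fibres}), its reduction modulo $s$ is
$\mathfrak{sl}(W/\C e_1)\otimes\C[t,t^{-1}]$. Now $g_\mu$ acts on $W/\C e_1$ by a
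scalar, so this reduction is free and concentrated in degree zero. By the graded
Nakayama lemma, the module has a basis in degree zero.

\medskip\noindent
4. {\em The special member $\cE_0$ does not split.}

Take $t=0$ and restrict to the line $s_1=s_2=s_3=0$. There $x=0$, and $\ker y$
has the basis $e_1$, $s_5e_2-s_4e_3$. The second of these sections is invariant,
and the first has weight $\pm2$. By (\ref{fibres}), the restriction of $\cE_0$ to
this line is $\cO(2)\oplus\cO\oplus\cO(-2)$.

If $\cE_0$ were a sum of line bundles, it would therefore have $c_2=-4$. But its
Chern classes are those of the general member, which are zero.

\medskip\noindent
5. {\em The morphism.}

The line bundle $\det\cE$ has degree zero on $\PP^4$, so it is trivial. Multiply
one vector of the basis in step 3 by a unit of $\C[t,t^{-1}]$, so that the
determinant of this basis extends to a generator of $\det\cE$. Then $\cE$, with
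its trivialisation over $t\neq0$, is a family of lattices of determinant one in
$\C((t))^3$. It defines a morphism
\[
\PP^4\longrightarrow\SL_3(\C((t)))/\SL_3(\C[[t]]).
\]
If this morphism were constant, the family of lattices would be constant and
$\cE_0$ would be trivial, contrary to step 4. This proves Theorem~\ref{zero}.
\hfill$\Box$

\end{document}
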